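\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}

\title[Prime divisors of recurrence sequences]{A short proof of the lower bound for prime divisors of recurrence sequences and the two-variable Artin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murty, S\'eguin and Stewart showed that, for large $N$, more than $(1-1/\sqrt2-\epsilon)N$ primes divide the non-zero terms among the first $N$ terms of a non-degenerate binary recurrence sequence. From this they obtained a lower bound for the two-variable Artin conjecture. We give a short proof of their theorem in which the error $\epsilon N$ is replaced by an explicit constant. It uses a deletion argument of Erd\H{o}s and the basic properties of the Weil height. Linear forms in logarithms and the arithmetic of Lucas sequences are not needed.
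\end{abstract}

\maketitle

\section{Introduction}

Artin's conjecture of 1927 predicts that an integer $a$ which is neither $-1$ nor a square is a primitive root for a positive proportion of the primes. Hooley \cite{Ho} derived it from the generalized Riemann Hypothesis. In the two-variable problem one fixes a second integer $b$ and asks only that $b$ be a power of $a$ modulo $p$. Under the same hypothesis, Moree and Stevenhagen \cite{MoSt} showed that these primes have positive density when $a$ and $b$ are multiplicatively independent. Without any hypothesis, Murty, S\'eguin and Stewart \cite{MSS} proved the following.

\begin{theorem}\label{thm:artin}
Let $a$ and $b$ be non-zero integers with $\abs a\neq1$. Then
$$\#\left\{p\le x\text{ prime}: b\bmod p\in\langle a\bmod p\rangle\subseteq\BF_p^\ast\right\}\gg\log x.$$
\end{theorem}

They deduced it from their main result, a lower bound for the number of primes dividing the first $N$ terms of a binary recurrence sequence. The purpose of this note is to give a simpler proof of that result, in a slightly stronger form. We write $\omega(m)$ for the number of distinct primes dividing a non-zero integer $m$. The remaining terminology is recalled in section \ref{sec:RS}.

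\begin{theorem}\label{thm:main}
Let $u_n=A\alpha^n+B\beta^n$ be a non-degenerate binary recurrence sequence. There is a number $C>0$, effectively computable from $A,B,\alpha$ and $\beta$, such that for every positive integer $N$,
$$\omega\Biggl(\prod_{\substack{1\le n\le N\\ u_n\neq0}}u_n\Biggr)\ge\left(1-\frac1{\sqrt2}\right)N-C.$$
\end{theorem}

The bound in \cite{MSS} is $(1-1/\sqrt2-\epsilon)N$, for $N$ larger than an effectively computable number. It follows from Theorem \ref{thm:main} as soon as $N>C/\epsilon$.

Much stronger results on Artin's problem have recently been announced. The preprint \cite{OA} gives $\gg x/(\log x)^2$ primes up to $x$ for which a given admissible $a$ is a primitive root. A proof of the Riemann Hypothesis for Dedekind zeta functions is reported in \cite{Fair}. We have not checked these works and make no use of them. They would improve Theorem \ref{thm:artin}, but they count primes by size, whereas Theorem \ref{thm:main} counts primes by the index of a term they divide.

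Section \ref{sec:RS} describes earlier work and the idea of the proof. Section \ref{sec:prelim} contains two elementary inequalities, from which Theorem \ref{thm:main} is derived in section \ref{sec:main}. Theorem \ref{thm:artin} is deduced in section \ref{sec:artin}. In section \ref{sec:div} we show that this special case does not even require heights.

\section{Prime divisors of terms of recurrence sequences}\label{sec:RS}

A \emph{binary recurrence sequence} is a sequence of integers satisfying $u_n=ru_{n-1}+su_{n-2}$ for $n\ge2$, where $r,s\in\BZ$ and $r^2+4s\ne0$. If $\alpha$ and $\beta$ are the roots of $X^2-rX-s$, then
$$u_n=A\alpha^n+B\beta^n\qquad\text{with } A,B\in\BQ(\alpha).$$
We call the sequence \emph{non-degenerate} when $A,B,\alpha,\beta$ are non-zero and $\alpha/\beta$ is not a root of unity.

P\'olya \cite{Po} proved that the left side in Theorem \ref{thm:main} is unbounded. Shparlinski \cite{Sh} obtained the lower bound $\gg N/\log N$, for recurrences of any order at least two. The linear bound is due to \cite{MSS}, where the product of a block of consecutive terms is estimated in two ways. From below it is estimated by Baker's theory. From above it is estimated prime by prime, after a reduction to coprime $r$ and $s$. This uses the rank of apparition of $p$ in the associated Lucas sequence and exact formulas for the $p$-adic orders of Lucas numbers. Separate arguments are needed for $p=2$ and for $p\mid s$, and small and large primes are summed separately.

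We keep the starting point of \cite{MSS}, which is to single out, for each prime $p$, a term of the block divisible by the highest power of $p$ and to compare the other terms with it. This device goes back to Erd\H{o}s's work on products of consecutive integers (see \cite{Er,ErSe}), and it is also used for recurrences by Stewart \cite{St}. We then depart from \cite{MSS} in two ways.

First, we never evaluate a $p$-adic order. In a block of $L+1$ terms, the total order of the terms not singled out is at most, roughly, the order of $\prod_{k\le L}(\alpha^k-\beta^k)$. This product does not depend on $p$, so only its size matters. Divisibility relations of this kind were proved, under coprimality hypotheses, by Farhi \cite[Theorem 1.1]{Fa} for $q$-arithmetic progressions and by Bousla \cite{Bo} for binary recurrences, in order to bound least common multiples from below. They are the closest precedents we know for inequality (\ref{eq:local}) below.

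Second, we single out a term at each archimedean place as well, and use the same inequality at every place. Summing over the places turns it into an inequality between heights, and these are known up to a bounded error. This removes Baker's theory, the coprimality of $r$ and $s$, and the separate estimates for exceptional primes.

\section{Preliminaries for the proof of Theorem \ref{thm:main}}\label{sec:prelim}

\begin{proposition}\label{prop:delete}
Let $W$ be a set of $L+1$ consecutive integers. Let $f$ and $g$ be non-negative functions, on $W$ and on $\{1,\dots,L\}$ respectively, such that
$$\min\bigl(f(m),f(n)\bigr)\le g(n-m)\qquad\text{for all } m<n\text{ in }W.$$
If $D\subseteq W$ contains a point at which $f$ attains its maximum, then
$$\sum_{n\in W\setminus D}f(n)\le\sum_{k=1}^{L}g(k).$$
\end{proposition}

\begin{proof}
It is enough to show that $\sum_Wf-\max_Wf\le g(1)+\dots+g(L)$. This is clear for $L=0$. If $L\geq1$, remove from $W$ the endpoint at which $f$ is smaller (either one in case of a tie). The value removed is at most $g(L)$, the maximum is unchanged, and $L$ consecutive integers remain. Induction on $L$ finishes the proof.
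\end{proof}

Let $K$ be a number field. For each place $v$ of $K$, let $\abs{\cdot}_v$ be the corresponding extension of the ordinary or the $p$-adic absolute value of $\BQ$, and put $d_v=[K_v:\BQ_v]/[K:\BQ]$. The $d_v$ of the archimedean places add up to $1$. The Weil height of $x\in K$ is $h(x)=\sum_vd_v\log^+\abs x_v$, where $\log^+y=\log\max(1,y)$. We use only the following textbook facts \cite[\S1.5]{BoGu}. For $x,y\in K^\ast$ and $n\in\BZ$,
\begin{equation}\label{eq:height}
h(xy)\le h(x)+h(y),\qquad h(x^n)=\abs nh(x),\qquad\abs{h(1-x)-h(x)}\le\log2,
\end{equation}
and $h(x)>0$ unless $x$ is a root of unity (Kronecker's theorem).

For $x\neq1$ we measure how close $x$ is to $1$ at $v$ by
$$\lambda_v(x)=\log^+\frac1{\abs{1-x}_v}.$$
Since a number and its inverse have the same height,
\begin{equation}\label{eq:sum}
\sum_vd_v\lambda_v(x)=h(1-x).
\end{equation}
Put $e_v=\log3$ if $v$ is archimedean and $e_v=0$ otherwise, so that $\sum_vd_ve_v=\log3$. The next inequality is the familiar fact that a quotient of two numbers close to $1$ is close to $1$.

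\begin{proposition}\label{prop:close}
If $x$ and $y$ are distinct elements of $K\setminus\{0,1\}$, then at every place $v$,
$$\min\bigl(\lambda_v(x),\lambda_v(y)\bigr)\le\lambda_v(y/x)+e_v.$$
\end{proposition}

\begin{proof}
The left side is $\log^+(1/\rho)$, where $\rho=\max(\abs{1-x}_v,\abs{1-y}_v)$. If $v$ is finite, we may assume that $\rho<1$. Then $\abs x_v=1$ and $\abs{x-y}_v\le\rho$, so $\abs{1-y/x}_v\le\rho$. If $v$ is archimedean, we may assume that $\rho<1/3$. Then $\abs x_v>2/3$ and $\abs{x-y}_v\le2\rho$, so $\abs{1-y/x}_v\le3\rho$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Take $K=\BQ(\alpha)$, $\gamma=\alpha/\beta$ and $\delta=-A/B$. Then
$$u_n=B\beta^n(1-x_n),\qquad\text{where } x_n=\delta\gamma^n.$$
By non-degeneracy, the $x_n$ are distinct and non-zero, and $h(\gamma)>0$. Let $S$ be the finite set made up of the archimedean places and the finite places at which $B$ or $\beta$ is not a unit. We prove the theorem with
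$$C=c+\abs S+1,\qquad\text{where } c=\frac{h(\delta)+\log12}{h(\gamma)}.$$

Put $L=\lfloor N/2\rfloor$ and $W=\{L,L+1,\dots,2L\}$. We may assume that $L>c$, since otherwise the asserted lower bound is negative. For $n\in W$, (\ref{eq:height}) gives
\begin{equation}\label{eq:xn}
h(x_n)\ge nh(\gamma)-h(\delta)>0.
\end{equation}
Hence $x_n\ne1$, and the integer $U=u_Lu_{L+1}\cdots u_{2L}$ is non-zero.

For each prime $p\mid U$, choose an $n\in W$ which maximizes $\ord_pu_n$. For each $v\in S$, choose an $n\in W$ which maximizes $\lambda_v(x_n)$. Let $D$ be the set of chosen indices and put $t=\abs D$, so that
$$1\le t\le\omega(U)+\abs S.$$
If a place $v\notin S$ lies above the prime $p$, then $\abs{1-x_n}_v=\abs{u_n}_p$. Therefore $\lambda_v(x_n)=(\ord_pu_n)\log p$, which vanishes throughout $W$ when $p\nmid U$. So for \emph{every} place $v$, the function $n\mapsto\lambda_v(x_n)$ on $W$ attains its maximum at a point of $D$.

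As $x_n/x_m=\gamma^{n-m}$, Proposition \ref{prop:close} allows us to apply Proposition \ref{prop:delete} with $f(n)=\lambda_v(x_n)$ and $g(k)=\lambda_v(\gamma^k)+e_v$. We obtain
\begin{equation}\label{eq:local}
\sum_{n\in W\setminus D}\lambda_v(x_n)\le\sum_{k=1}^L\bigl(\lambda_v(\gamma^k)+e_v\bigr).
\end{equation}
Multiply by $d_v$ and sum over $v$. By (\ref{eq:sum}),
$$\sum_{n\in W\setminus D}h(1-x_n)\le\sum_{k=1}^L\bigl(h(1-\gamma^k)+\log3\bigr).$$
By (\ref{eq:height}) and (\ref{eq:xn}), each term on the left is at least $nh(\gamma)-h(\delta)-\log2$, and each term on the right is at most $kh(\gamma)+\log6$. Each side has at most $L$ terms, so dividing by $h(\gamma)$ gives
\begin{equation}\label{eq:key}
\sum_{n\in W\setminus D}n\le\frac{L(L+1)}2+cL.
\end{equation}

The left side of (\ref{eq:key}) is a sum of $L+1-t$ distinct integers, none smaller than $L$. It is therefore at least the sum of the integers $n$ with $L\le n\le 2L-t$. Adding $1+\dots+(L-1)$ to both sides, we find that
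$$\frac{(2L-t)^2}2\le\sum_{n=1}^{2L-t}n\le L^2+cL\le\frac{(\sqrt2\,L+c)^2}2.$$
Thus
\begin{equation}\label{eq:t}
t\ge(2-\sqrt2)L-c.
\end{equation}
Since $2L\ge N-1$, we conclude that $\omega(U)\ge t-\abs S\ge(1-1/\sqrt2)N-C$. Finally, $U$ divides the product in the statement of the theorem. \qed

\section{Proof of Theorem \ref{thm:artin}}\label{sec:artin}

The numbers $u_n=a^n-b$ form a non-degenerate binary recurrence sequence, with $\alpha=a$, $\beta=1$, $A=1$ and $B=-b$. Let $x$ be large and put $N=\lfloor\log(x/2)/\log\abs a\rfloor$, so that $\abs{u_n}\le x$ for $1\le n\le N$. A prime $p\nmid ab$ which divides one of these terms satisfies $b\equiv a^n\pmod p$, and $p\le x$ if the term is non-zero. By Theorem \ref{thm:main}, the set in Theorem \ref{thm:artin} has at least
$$\left(1-\frac1{\sqrt2}\right)N-C-\omega(ab)=\left(1-\frac1{\sqrt2}\right)\frac{\log x}{\log\abs a}+O_{a,b}(1)$$
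elements. \qed

\section{Theorem \ref{thm:artin} via divisibility alone}\label{sec:div}

For $u_n=a^n-b$, inequality (\ref{eq:key}) can be obtained from Proposition \ref{prop:delete} without leaving $\BZ$. Let $L$ exceed $c=\log(4\abs b)/\log\abs a$, and define $W$ and $U$ as before. Then $\abs{u_n}\ge\abs a^n/2>1$ for $n\in W$. Form $D$ by choosing, for each $p\mid U$, an index in $W$ which maximizes $\ord_pu_n$. Its size $t$ satisfies $1\le t\le\omega(U)$.

For $m<n$ we have $u_n-a^{n-m}u_m=b(a^{n-m}-1)$. So Proposition \ref{prop:delete} applies, for every prime $p$, with $f(n)=\ord_pu_n$ and $g(k)=\ord_p\bigl(b(a^k-1)\bigr)$. It shows that
$$\prod_{n\in W\setminus D}(a^n-b)\quad\text{divides}\quad\prod_{k=1}^Lb(a^k-1).$$
This is essentially Farhi's relation \cite[Theorem 1.1]{Fa}. The factors on the left are at least $\abs a^n/2$ in absolute value, and those on the right are non-zero and at most $2\abs b\abs a^k$. Taking logarithms gives (\ref{eq:key}), and hence (\ref{eq:t}). Therefore $\omega(U)\ge(2-\sqrt2)L-c$, and Theorem \ref{thm:artin} follows as in section \ref{sec:artin}, with $L=\lfloor N/2\rfloor$.

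\section{Concluding remarks}

The proof shows that the primes counted in Theorem \ref{thm:main} can already be found among the terms with $\lfloor N/2\rfloor\le n\le N$. It is conjectured in \cite{MSS} that the true order of magnitude is $N\log N$. Our argument cannot reach this, because it bounds the number of primes from below by a number of deleted indices, and there are at most $N$ indices to delete.

\end{document}
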